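# The Third and Sixth Painlevé Equations from MKdV Equations of Type D

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $n\ge3$ an explicit equation in the $D_n$ MKdV hierarchy is given, with its Bäcklund transformations. Its scaling reduction is a Hamiltonian system of order $2n-4$. For $n=4,5,6$ this system contains the third Painlevé equation and its two degenerate forms, each with its full transformation group. The joint scaling reduction of the two third order $D_4$ flows gives, on the line $x=0$, the sixth Painlevé equation with four arbitrary parameters. Schiff's conjectured relation between the $B_2$ MKdV equation and the third Painlevé equation cannot be an algebraic one.

&nbsp;

Write $\partial=\partial_x$ and $U=\theta_x-\frac12\theta^2$. The flows of the ordinary MKdV hierarchy have the form
$$\theta_t=\partial(\partial+\theta)\phi, \tag{1}$$
with $\phi=U$ for the flow of order $k=3$, $\phi=U_{xx}+\frac32U^2$ for $k=5$, and so on. A scale invariant solution, evaluated at $kt=1$, satisfies
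$$F'+\theta F=\kappa,\qquad F=x+\phi, \tag{2}$$
where a prime means $d/dx$ and $\kappa$ is constant. For $k=3$ this is the second Painlevé equation (PII), and $\theta\to\theta-2\kappa/F$, $\kappa\to-\kappa$ is one of its Bäcklund transformations. The conditions $\kappa=F=0$ are preserved by (2); I call them a *wall*. For $k=5$ the wall is $U''+\frac32U^2+x=0$, which is PI [1]. So a scaling reduction of order greater than two can still carry a Painlevé equation.

Schiff [2] derived PIV and PV, with their transformation groups, from the $SL(3)$ and $SL(4)$ MKdV equations. He left PIII and PVI open, and suggested that they come from the Drinfeld–Sokolov MKdV hierarchies [3] of $B_2$ and $D_4$. His $B_2$ reduction had order four, and he stated its relation with PIII as a conjecture.

Noumi and Yamada [4] later gave the $SL(N)$ systems their symmetric form, and Liu, Wu and Zhang [5] found affine Weyl group actions on the scaling reductions of all MKdV hierarchies. PIII and PVI have been reached by changing the hierarchy: PVI through non-principal Heisenberg subalgebras [6,7], and PIII through the modified Pohlmeyer–Lund–Regge equation [8]. The work closest to this note is that of Aratyn, Gomes, Lobo and Zimerman [9]. They computed the two third order flows of the $D_4$ MKdV hierarchy, and reduced one special combination to Sasano's fourth order system of coupled PIII equations [10].

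Here I answer Schiff's question within the MKdV hierarchies themselves. Props. 3 and 4 give all three forms of PIII with their groups, Props. 6 and 7 give PVI, and Prop. 8 rules out $B_2$.

Fix $r\ge1$, put $n=r+2$, and take $n$ fields $j=(u,j_1,\dots,j_r,v)$. For $m=1,\dots,r$ define
$$a_1=u,\quad a_{m+1}=(\partial-j_m)a_m,\qquad b_r=v,\quad b_{m-1}=-(\partial+j_m)b_m. \tag{3}$$
The equation to be studied is
$$j_t=\partial J,\qquad J=(b_0,\,-a_1b_1,\dots,-a_rb_r,\,a_{r+1}). \tag{4}$$
The vector $J$ is the variational derivative of $\mathcal H=\int v(\partial-j_r)\cdots(\partial-j_1)u\,dx$. Introduce $n+1$ nodes, called $L\pm$, $R\pm$ and $m=1,\dots,r-1$, and set
$$\begin{aligned}
\theta_{L\pm}&=j_1\pm u,&\phi_{L\pm}&=\mp b_1,\\
\theta_m&=j_{m+1}-j_m,&\phi_m&=-a_mb_{m+1},\\
\theta_{R\pm}&=-j_r\mp v,&\phi_{R\pm}&=\mp a_r.
\end{aligned}\tag{5}$$
The vectors $\alpha_i$ defined by $\theta_i=\alpha_i\cdot j$ are the simple roots of $D_n^{(1)}$, modulo the null root. The appendix shows that $\alpha_i\cdot J=(\partial+\theta_i)\phi_i$, so each $\theta_i$ obeys an equation of the form (1). It also shows that (4) belongs to the $D_n$ MKdV hierarchy. Since $D_3=A_3$, the case $r=1$ is Schiff's $SL(4)$ equation.

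> ***Prop.1: Diagram Symmetries of (4).*** Equation (4) is invariant under
> $$A:\ v\to-v,\ t\to-t;\qquad B:\ u\to-v,\ v\to-u,\ j_m\to-j_{r+1-m},\ t\to(-1)^rt.$$

Both maps are orthogonal on $j$, and they multiply $\mathcal H$ by $-1$ and $(-1)^r$ respectively. $A$ exchanges $R+$ with $R-$. $B$ reverses the chain of nodes and exchanges $L\pm$ with $R\pm$.

> ***Prop.2: Bäcklund Transformations of (4).*** If $j$ solves (4), so does $T_ij=j-\xi\alpha_i$, where $\xi$ solves the compatible pair
> $$\xi_x=\theta_i\xi-\xi^2,\qquad \xi_t=(\phi_i\xi)_x. \tag{6}$$

The argument is the type $D$ version of the refactorization used in [2,11]. Cross-differentiating (6) gives (1). The first equation in (6) says that $T_m$ fixes $(\partial-j_{m+1})(\partial-j_m)$, that $T_{L\pm}$ fixes $(\partial-j_1)u$, and that $T_{R\pm}$ fixes $(\partial+j_r)v$. Hence the only quantities in (3) that change are
$$\begin{aligned}
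T_{L\pm}:&\quad a_1\to a_1\mp\xi,&&b_0\to b_0+\xi b_1,\\
T_m:&\quad a_{m+1}\to a_{m+1}-\xi a_m,&&b_m\to b_m+\xi b_{m+1},\\
T_{R\pm}:&\quad b_r\to b_r\pm\xi,&&a_{r+1}\to a_{r+1}-\xi a_r.
\end{aligned}\tag{7}$$
In each case $J\to J-\xi\phi_i\alpha_i$, and the second equation in (6) completes the proof.

Now suppose $j(x,t)=\epsilon j(\epsilon x,\epsilon^{r+1}t)$. Then (4) integrates to $xj+(r+1)tJ=\nu$, with $\nu=(\nu_0,\dots,\nu_{r+1})$ constant. Set $(r+1)t=1$ and eliminate $j_m=(a_mb_m+\nu_m)/x$ from (3). This leaves
$$xa_m'=(a_mb_m+\nu_m)a_m+xa_{m+1},\qquad xb_m'=-(a_mb_m+\nu_m)b_m-xb_{m-1} \tag{8}$$
for $m=1,\dots,r$, where $b_0=\nu_0-xa_1$ and $a_{r+1}=\nu_{r+1}-xb_r$. Conversely, every solution of (8) gives a scale invariant solution of (4). The system has order $2n-4$. With $\{a_m,b_m\}=1$ its Hamiltonian is
$$\frac1{2x}\sum_{m=1}^r(a_mb_m+\nu_m)^2+\sum_{m=1}^{r-1}a_{m+1}b_m+\nu_0a_1+\nu_{r+1}b_r-\frac x2(a_1^2+b_r^2).$$
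This is a non-autonomous open version of the discrete self-trapping chain [12]; for $r=2$ it is the system of [9,10]. Every node satisfies (2), with $F_i=x+\phi_i$ and $\kappa_i=1+\alpha_i\cdot\nu$, so every node has a wall.

> ***Prop.2′: Bäcklund Transformations of (8).*** System (8) is invariant under (7) with $\xi=\kappa_i/F_i$, together with $\nu\to\nu-\kappa_i\alpha_i$.

By (2), this $\xi$ solves the first equation in (6). It scales like $j$, so the second equation reduces to $(F_i\xi)'=0$, which holds. Finally, $xj+J$ changes by $-\xi F_i\alpha_i$. These $T_i$ are an instance of the affine Weyl group action of [5].

The symmetries $A$ and $B$ also survive the reduction. Below, $q$ is always scale invariant and $\tau$ is a multiple of $x^{r+1}/t$, so reversing $t$ reverses $\tau$. Products of transformations are applied from right to left.

One further fact is needed: *if $r\ge2$ and the nodes $i,k$ are adjacent, then $T_iT_k$ carries the wall of $i$ into the wall of $k$.* To see this, put $w=\{F_i,F_k\}$. By (7), $T_i$ and $T_k$ both fix $w$, and
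$$T_k:\ F_i\to F_i+\kappa_kw/F_k,\qquad T_i:\ F_k\to F_k-\kappa_iw/F_i.$$
Start from $\kappa_i=F_i=0$. Then $T_k$ gives $\kappa_i$ the old value of $\kappa_k$ and makes $\kappa_i/F_i=F_k/w$, after which $T_i$ gives $\kappa_k=F_k=0$.

> ***Prop.3: PIII.*** Let $r=2$. On the wall of $L+$, put
> $$q=\frac{xv}3,\qquad p=\frac{x-a_2}{2x},\qquad\tau=-\frac{x^3}9,\qquad\gamma_\pm=\frac{\kappa_{R\pm}}6.$$
> Then $(q,p)$ solves the PIII system
> $$\tau q_\tau=(2p-1)q^2+(\gamma_++\gamma_-)q+\tau,\qquad \tau p_\tau=-2qp(p-1)-(\gamma_++\gamma_-)p+\gamma_+, \tag{9}$$
> and every solution of (9), for any $\gamma_\pm$, arises in this way. The wall is preserved by
> $$\begin{aligned}
> T_{R+}:&\quad q\to q+\gamma_+/p,\quad\gamma_+\to-\gamma_+,\\
> A:&\quad (q,p,\tau)\to(-q,1-p,-\tau),\quad\gamma_+\leftrightarrow\gamma_-,\\
> BT_1T_{R+}T_{L+}T_1:&\quad q\to\tau/q,\quad\gamma_-\to1-\gamma_-.
> \end{aligned}$$
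> These three maps generate the full transformation group of PIII.

On the wall $b_1=x$, so the $m=2$ equations of (8) close:
$$xa_2'=(a_2b_2+\nu_2)a_2+x\nu_3-x^2b_2,\qquad xb_2'=-(a_2b_2+\nu_2)b_2-x^2.$$
Substitution, with $\kappa_{R\pm}=1-\nu_2\mp\nu_3$, gives (9). Any initial values for (9) can be lifted to the wall, so all solutions occur. The decoupling itself can be read off from Sasano's equations [10]; the point here is that the whole group comes with it.

The actions of $T_{R+}$ and $A$ are immediate. For the third map, $T_{L+}T_1$ moves us to the wall of node 1, then $T_1T_{R+}$ moves us to the wall of $R+$, and $B$ returns us to $L+$. The first two factors leave $b_2=v$ fixed and achieve $F_1=x-a_1b_2=0$, so at that stage $u=x/v$. The next two do not change $u$. Finally $B$ makes $-x/v$ the new $v$, which is $q\to\tau/q$. Following the $\kappa_i$ through the same steps, and using $2\kappa_1+\kappa_{L-}+\kappa_{R+}+\kappa_{R-}=6$, gives the stated parameters. The three maps are standard generators of the group of [13,14], an affine Weyl group of type $B_2$.

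> ***Prop.4: Degenerate PIII and the Toda Chain.***
>
> (i) Let $r=3$. On the walls of $L+$ and $R+$, the variables $q=-x^2b_2/16$, $\tau=x^4/64$, $\gamma=(\nu_2+2)/4$ satisfy
> $$(\tau\partial_\tau)^2\log q=q+\gamma\frac\tau q-\frac{\tau^2}{q^2}. \tag{10}$$
> The maps $BAB\,T_1T_{L-}T_{L+}T_1$ and $B$ preserve this pair of walls, and send $(q,\tau,\gamma)$ respectively to
> $$(q,-\tau,-\gamma),\qquad\big(\tau q^{-2}[(1-\gamma)q+\tau-\tau q_\tau],\,-\tau,\,1-\gamma\big).$$
>
> (ii) Let $r=2M+2$. On the walls of $L+,2,4,\dots,2M,R+$, the functions $q_k=a_{2k}$ satisfy
> $$(x\partial)^2\log q_k=x^2\Big(\frac{q_{k+1}}{q_k}-\frac{q_k}{q_{k-1}}\Big),\qquad k=1,\dots,M, \tag{11}$$
> with $q_0=1$ and $q_{M+1}=x$. For $M=1$, the variables $q=-x^2a_2/25$, $\tau=x^5/625$ satisfy
> $$(\tau\partial_\tau)^2\log q=q-\tau/q, \tag{12}$$
> and $B$ acts by $q\to\tau/q$.
>
> All solutions of (10)–(12) arise in this way.

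Equations (10) and (12) are the two degenerate forms of PIII, and the listed maps generate their transformation groups [14].

In (i) we have $b_1=a_3=x$. Writing $a,b$ for $a_2,b_2$, (8) gives
$$x\partial\log b=-ab-\nu_2-x^2/b,\qquad x(ab)'=x^2(b-a).$$
Hence $(x\partial)^2\log b=-x^2b-(2+\nu_2)x^2/b-x^4/b^2$, which is (10). The product $T_1T_{L-}T_{L+}T_1$ moves the wall of $L+$ to that of $L-$. It fixes $b_2$ and $a_3$, and sends $\nu_2$ to $\nu_2-2\kappa_1-\kappa_{L-}=-4-\nu_2$. Then $BAB$ restores the wall and reverses $t$. The map $B$ replaces $b$ by $a$ and $\nu_2$ by $-\nu_2$, and $a$ is found from the first displayed equation.

In (ii) the walls say that $b_{2k+1}=x/q_k$ for $0\le k\le M$, and that $a_r=x$. Put $P_k=a_{2k}b_{2k}+a_{2k+1}b_{2k+1}$. Then (8) gives
$$x\partial\log q_k=P_k+\nu_{2k},\qquad P_k'=a_{2k+2}b_{2k+1}-a_{2k}b_{2k-1},$$
and (11) follows. For $M=1$, $B$ replaces $a_2$ by $b_3=x/a_2$. In both parts, initial values lift to the walls as before.

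For PVI we return to $r=2$ and use two flows at once. Rename the outer fields
$$\theta=(\theta_1,\theta_2,\theta_3,\theta_4)=(j_1+u,\ j_1-u,\ -j_2+v,\ -j_2-v),$$
and call the central node $0$. Products of vectors are taken componentwise. Let $\mathbf 1=(1,1,1,1)$, let $\langle g\rangle$ be the mean of the components of $g$, and let $[g]=g-\langle g\rangle\mathbf 1$. Let $V$ be the space of vectors of mean zero, and put $U=\theta_x-\frac12\theta^2$.

Consider symmetric $4\times4$ matrices $C$ with zero diagonal and zero row sums. Their entries $C_{ab}=\frac12c_{ab}$ satisfy
$$c_{12}=c_{34},\quad c_{13}=c_{24},\quad c_{14}=c_{23},\quad c_{12}+c_{13}+c_{14}=0.$$
The eigenvalues of $C$ on $V$ are $c_{12},c_{13},c_{14}$, with eigenvectors $(1,1,-1,-1)$, $(1,-1,1,-1)$, $(1,-1,-1,1)$. The product of any two of these vectors is the third. Expanding in this basis gives
$$2w\,Cw+C(w^2)\in\mathbb C\mathbf 1\qquad(w\in V). \tag{13}$$

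For $c_{12}=0$, $c_{13}=1$, formulae (5) read
$$(\phi_1,\dots,\phi_4)=CU,\qquad\phi_0=-\tfrac14\,\theta\cdot C\theta. \tag{14}$$
Permutations of $\theta_1,\dots,\theta_4$ are diagram automorphisms, and the permuted matrices span all $C$. So (14) defines a flow of the $D_4$ hierarchy for every $C$, and Prop.2 holds for all of them by linearity. These flows commute [3], so $C$ can serve as a two-dimensional time. With a dot for the derivative in a direction $\dot C$, the equations are
$$3\dot\theta=\partial(\partial+\theta)\dot CU. \tag{15}$$

We impose $\theta(x,C)=\epsilon\theta(\epsilon x,\epsilon^3C)$ and assume $c_{12}c_{13}c_{14}\ne0$. Write
$$\theta=\mu\mathbf 1+y,\qquad F=x\mathbf 1+CU=x\mathbf 1+G,\qquad y,G\in V.$$
Let $C^{-1}$ be the inverse of $C$ on $V$, extended by $C^{-1}\mathbf 1=0$, and let $D=\dot CC^{-1}$. With $\theta_{ab}=\theta_a-\theta_b$, define
$$h=\theta F-\kappa,\qquad f=\theta^2F-2\kappa\theta,\qquad\Omega_{ab}=-\tfrac12F_aF_b\theta_{ab}^2+\theta_{ab}(\kappa_aF_b-\kappa_bF_a).$$
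Then $h_ah_b-\frac12(F_af_b+f_aF_b)=\Omega_{ab}+\kappa_a\kappa_b$.

> ***Prop.5: Scaling Reduction of (15).*** For $x\neq0$, the scale invariant solutions of (15) are the solutions of the following compatible system, in which $\kappa\in\mathbb C^4$ is constant:
> $$\begin{aligned}x\mu&=\langle\kappa\rangle-1-\langle yG\rangle,\\ y'&=\mu y+\tfrac12[y^2]+C^{-1}G,\\ G'&=-\mu G-xy+[\kappa-yG],\end{aligned} \tag{16}$$
> $$\dot y=\Big[\frac{\partial K}{\partial F}\Big],\qquad\dot G=-\frac{\partial K}{\partial\theta},\qquad K=-\frac13\sum_{a<b}D_{ab}\Omega_{ab}-\frac x6\,F\cdot DC^{-1}F. \tag{17}$$
> The $T_i$, with $\xi=\kappa_i/F_i$, are symmetries of this system.

Scale invariance says that $F'+\theta F=\kappa$ is independent of $x$. This equation and $G=CU$ together are (16).

Fix any of the five nodes. Let $X$ and $Y$ be the flows (1) belonging to $\dot C$ and $C$, with differential polynomials $\chi$ and $\phi$ from (14). The relation $[X,Y]=0$ reads
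$$\partial(\partial+\theta)(X\phi-Y\chi-\chi\phi'+\chi'\phi)=0.$$
The operator $\partial(\partial+\theta)$ is injective on differential polynomials without constant term, as the terms of lowest degree show. So the last bracket vanishes. Scale invariance gives $Y\chi=-2\chi-x\chi'$. Since $3\dot F=3\chi+X\phi$, we get
$$3\dot F=\chi F'-\chi'F. \tag{18}$$
It follows that $3(F'+\theta F)^{\textstyle\cdot}=\chi(F'+\theta F)'=0$, so $\kappa$ is constant.

These identities hold modulo the differential ideal generated by $F'+\theta F-\kappa$. That ideal is therefore stable under (15). By (16) the quotient is the polynomial ring in $y,G$, and the commuting derivations descend to it. This proves compatibility. Equation (18) also shows that $\xi=\kappa_i/F_i$ satisfies $3\dot\xi=(\chi\xi)'$, so Prop.2 applies.

It remains to find the $C$-flow. For the outer nodes $\chi=DF$, $F'=-h$ and $F''+UF=\frac12f$. Thus (18) and (15) become
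$$3\dot F=F\,Dh-h\,DF,\qquad 3\dot\theta=\tfrac12(Df-2\theta\,Dh+\theta^2DF)+U\,DF-D(UF).$$
With $w=[U]=C^{-1}G$, the last two terms equal $w\,\dot Cw-D(w\,Cw)-xDw$. Applying (13) to both $C$ and $\dot C$ shows that $w\,\dot Cw-D(w\,Cw)$ is a multiple of $\mathbf 1$. Modulo $\mathbf 1$ we therefore have Hamilton's equations for $\frac16(F\cdot Df-h\cdot Dh-xF\cdot DC^{-1}F)$. This differs from $K$ by a term independent of $\theta$ and $F$, which proves (17).

Equations (17) are polynomial in $x$, so they make sense at $x=0$. There $\sum F_a=0$, and $K$ is invariant under the affine maps $\theta\to\epsilon\theta+\text{const}\cdot\mathbf 1$, $F\to F/\epsilon$. In particular
$$\beta=\langle\kappa\rangle-1-\langle yG\rangle$$
is conserved. From now on take $c_{12}=1$, $c_{13}=-s$, $c_{14}=s-1$. Recall [15] that PVI for $q(s)$ is equivalent to Hamilton's equations for
$$\begin{aligned}s(s-1)H={}&q(q-1)(q-s)P^2+\varrho(\varrho+\vartheta_\infty)(q-s)\\&-\{\vartheta_0(q-1)(q-s)+\vartheta_1q(q-s)+(\vartheta_s-1)q(q-1)\}P,\end{aligned} \tag{19}$$
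where $\vartheta_0+\vartheta_1+\vartheta_s+\vartheta_\infty+2\varrho=1$. Its affine Weyl group $W(D_4^{(1)})$ has five generators. Four are the sign changes of the $\vartheta$'s, which fix $q$. The fifth is Okamoto's transformation $q\to q+\varrho/P$.

> ***Prop.6: PVI.*** At $x=0$, system (17) has the following two invariant subsystems.
>
> (i) $\kappa_4=F_4=0$. Put $q=\theta_{31}/\theta_{21}$, $\lambda_a=\kappa_a/12$ for $a\le3$, and $\lambda_4=(1+\beta)/3$.
>
> (ii) $\sum h_a=\sum f_a=0$. Put $q=\theta_{31}\theta_{42}/(\theta_{21}\theta_{43})$ and $\lambda_a=\kappa_a/6$.
>
> In both cases $q(s)$ solves PVI with
> $$\begin{aligned}\vartheta_0&=\lambda_2+\lambda_4-\lambda_1-\lambda_3,&\vartheta_1&=\lambda_1+\lambda_4-\lambda_2-\lambda_3,\\ \vartheta_\infty&=\lambda_1+\lambda_2-\lambda_3-\lambda_4,&\vartheta_s&=1-\lambda_1-\lambda_2-\lambda_3-\lambda_4,\end{aligned} \tag{20}$$
> and $\varrho=2\lambda_3$. Every solution of PVI, for any parameters, arises in this way, and $T_3$ acts as Okamoto's transformation. Subsystem (ii) is preserved by all the $T_i$ and all permutations of $\theta_1,\dots,\theta_4$, and $T_0$ acts on it as $\vartheta_s\to-\vartheta_s$.

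For $a\ne b$ we have $D_{ab}=\frac12\dot c_{ab}/c_{ab}-\frac14\sum_{k=2}^4\dot c_{1k}/c_{1k}$. The second term contributes to $K$ a multiple of
$$2\sum_{a<b}\Omega_{ab}=\Big(\sum h_a\Big)^2-\sum F_a\sum f_a-\Big(\sum\kappa_a\Big)^2.$$
On $\sum F_a=0$ this function generates affine maps of $\theta$, which do not affect $q$. So we may use $K=-\frac16\sum_{a<b}(\dot c_{ab}/c_{ab})\Omega_{ab}$.

In case (i) each $\Omega_{a4}$ is divisible by $F_4$. So $F_4=0$ is invariant, and on it the equations for $a\le3$ close. We reduce by the affine group, setting $(\theta_1,\theta_2,\theta_3)=(0,1,q)$.

In case (ii) introduce
$$S_a=\frac12\begin{pmatrix}h_a&-f_a\\F_a&-h_a\end{pmatrix}.$$
This matrix has the eigenvector $(\theta_a,1)^T$ with eigenvalue $\kappa_a/2$, and $2\operatorname{tr}S_aS_b=\Omega_{ab}+\kappa_a\kappa_b$. Simultaneous conjugation acts on the $\theta_a$ by Möbius maps. It is symplectic, preserves $K$, and has moment map $\sum S_a$. Hence the locus $\sum S_a=0$, which is (ii), is invariant. On it, $\Omega_{34}-\Omega_{12}$, $\Omega_{24}-\Omega_{13}$ and $\Omega_{14}-\Omega_{23}$ are constant. We reduce by setting $\theta=(0,1,q,\infty)$, so that $F_4=0$ and $h_4=\kappa_4$.

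Put $N=12$ in case (i), $N=6$ in case (ii), and $\Lambda=\lambda_1+\lambda_2+\lambda_3-\lambda_4$. In both cases the constraints and the reduced Hamiltonian are
$$F_1+F_2+F_3=0,\qquad F_2+qF_3=N\Lambda,\qquad K=-\frac2N\Big(\frac{\Omega_{13}}s+\frac{\Omega_{23}}{s-1}\Big).$$
Setting $F_3=-NP$ and $H=-K/N$ gives
$$s(s-1)H=q(q-1)(q-s)P^2-\ell(q)P+2\lambda_3\Lambda(q-s),$$
$$\ell(q)=(s-1)(\Lambda q^2-2\lambda_1q)-s\big(\Lambda(q-1)^2+2\lambda_2(q-1)\big)-2\lambda_3q(q-1).$$
Evaluating the quadratic $\ell$ at $q=0,1,s$ identifies this with (19) and (20). The $\lambda_a$ are arbitrary, and any $(q,P)$ with $q\ne0,1$ lifts. So all solutions occur.

The $T_i$ act rationally on $(y,G,\kappa)$ and remain defined at $x=0$, so they are symmetries there too. For $a\ge1$, $T_a$ sends $\theta_a\to\theta_a-2\kappa_a/F_a$ and $\kappa_a\to-\kappa_a$. It fixes $U$, $F$ and every $S_b$. Thus $T_3$ fixes $P$ and sends $q\to q+\varrho/P$.

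The map $T_0$ fixes $y$ and sends
$$F_a\to F_a+2\kappa_0\,\frac{\partial\log F_0}{\partial\theta_a},\qquad\kappa_a\to\kappa_a+\kappa_0,$$
where $2\kappa_0+\sum\kappa_a=6$. At $x=0$ we have $F_0=-\frac14(\theta_{31}\theta_{42}-s\,\theta_{21}\theta_{43})$. The operators $\sum\theta_a^k\,\partial/\partial\theta_a$ with $k=0,1,2$ multiply $F_0$ by $0$, $2$ and $\sum\theta_a$ respectively. It follows that $T_0$ preserves (ii). It fixes $q$ and reverses $\vartheta_s=\kappa_0/3$. Permutations obviously preserve (ii), and this completes the proof.

The cross-ratio of eigendirections is a known coordinate in the theory of PVI [16]. Here the eigendirections are the MKdV fields themselves.

Since (16) is singular at $x=0$, we still have to connect Prop.6 with actual solutions of (15).

> ***Prop.7: PVI as a Boundary Value.*** Suppose $0<\operatorname{Re}\lambda_4<\frac12$, and let $q(s)$ be a germ of a solution of PVI with parameters (20). Then (15) has a scale invariant solution for which, uniformly in $s$,
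> $$\lim_{x\to0^+}\frac{\theta_3-\theta_1}{\theta_2-\theta_1}=q(s).$$
> If $\lambda_4=\frac13$, this solution is holomorphic across $x=0$.

Lift $q$ to a solution $(\hat y(s),\hat G(s))$ of subsystem (i), near a point $s_0$. Its constant $\beta=3\lambda_4-1$ satisfies $-1<\operatorname{Re}\beta<\frac12$. Put $y=x^\beta Y$, $G=x^{-\beta}Z$ and $\rho=\langle\hat y\hat G\rangle-\langle YZ\rangle$. Then (16) becomes
$$\begin{aligned}xY'&=\rho Y+\tfrac12x^{1+\beta}[Y^2]+x^{1-2\beta}C^{-1}Z,\\ xZ'&=-\rho Z-x^{2+2\beta}Y+x^{1+\beta}[\kappa-YZ].\end{aligned}$$
All the exponents have positive real part. By the lemma in the appendix, at $s=s_0$ there is a solution tending to $(\hat y(s_0),\hat G(s_0))$.

In the new variables, $K$ is obtained by replacing $(\theta,F)$ with $(Y,Z+x^{1+\beta}\mathbf 1)$ in the $\Omega_{ab}$, and replacing its last term with $-\frac16x^{1-2\beta}Z\cdot DC^{-1}Z$. So as $x\to0$, the vector field (17) converges locally uniformly to the one at $x=0$. By continuous dependence on parameters, for small $x$ our solution extends along (17) to a fixed disc about $s_0$, and converges there uniformly to $(\hat y,\hat G)$. By compatibility it solves (16) for every $s$, and it extends to neighbouring $C$. Since $\theta_{31}/\theta_{21}=(Y_3-Y_1)/(Y_2-Y_1)$, the limit follows.

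If $\beta=0$, the lemma and (17) show that $y$ and $G$ are holomorphic at $x=0$. The function $x\mu$ vanishes there for all $s$, so $\mu$ is holomorphic too. This proves Prop.7.

The restriction on $\lambda_4$ is mild. The quantity $2\lambda_4=\varrho+\vartheta_0+\vartheta_1$ is a real root of $D_4^{(1)}$, and all real roots are conjugate. So the Weyl group moves any parameters into the allowed range, unless $\varrho$ and all the $\vartheta$'s have integer real parts.

Last, we turn to the conjecture about $B_2$.

> ***Prop.8: $B_2$ Does Not Give PIII.*** Let $j$ be a local holomorphic solution of any flow of order $k\ge3$ in the $B_2^{(1)}$ MKdV hierarchy. Fix $t$, and let $\tau(x)$ be a nonconstant algebraic function. For any $\gamma_\pm$, system (9) has solutions with
> $$q\sim\hat Y\tau^\sigma\quad(\tau\to0),\qquad\hat Y\neq0,\quad0<\operatorname{Re}\sigma<1,$$
> and they fill an open set of initial values. If $\sigma\notin\mathbb Q$, then $q(\tau(x))$ is not algebraic over the field generated by $x$, $j$ and the derivatives of $j$.

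In particular, no algebraic transformation takes the $B_2$ scaling reduction to the general solution of PIII, for any values of the parameters.

Put $q=\tau^\sigma Y$, $p=\tau^{-\sigma}Z$ and $\rho=2YZ+\gamma_++\gamma_--\sigma$. Then (9) becomes
$$\tau Y_\tau=\rho Y-\tau^\sigma Y^2+\tau^{1-\sigma},\qquad\tau Z_\tau=-\rho Z+\tau^\sigma(2YZ+\gamma_+).$$
The lemma, with $\hat Z$ chosen so that $\rho$ vanishes at $(\hat Y,\hat Z)$, supplies the solutions; they are classical [17]. The map from $(\sigma,\hat Y)$ to initial values is holomorphic and injective, hence open.

Next I use a theorem of Domrin [18]. Let $a,b$ be diagonal matrices, each with distinct eigenvalues, let $Q$ be off-diagonal, and let $k\ge2$. Consider the soliton equation with Lax operators $\partial_x-\zeta a-Q$ and $\partial_t-\zeta^kb-\cdots$, the second polynomial in $\zeta$. Then every local holomorphic solution extends, for each $t$, to a meromorphic function on the whole $x$-plane.

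The $B_2^{(1)}=C_2^{(1)}$ hierarchy consists of the odd $SL(4)$ flows restricted to $j_4=-j_1$, $j_3=-j_2$ [3]. These have Domrin's form, with $a$ the cyclic permutation matrix, $b=a^k$ and $Q=\operatorname{diag}(j_1,\dots,j_4)$, written in an eigenbasis of $a$. For odd $k$, both $a$ and $b$ have eigenvalues $\pm1,\pm i$. The matrix $Q$ is off-diagonal in that basis because $\sum j_i=0$. So $j$ is meromorphic on $\mathbb C$.

Suppose now that $q(\tau(x))$ is a root of a polynomial of degree $d$ whose coefficients are meromorphic on $\mathbb C$. Continue this relation to a punctured neighbourhood of $\tau=0$. There $x$ is a single-valued function of $\tau^{1/m}$ for some $m$. The $d+1$ branches $q(e^{2\pi iml}\tau)$, $l=0,\dots,d$, are then roots of the same polynomial. But their leading coefficients $e^{2\pi iml\sigma}\hat Y$ are distinct, a contradiction.

## Discussion

Together with [1,2], these results place every Painlevé equation inside a scaling reduction of an MKdV hierarchy.

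| Equation | Algebra | Order of flow | Where it appears |
|---|---|---|---|
| PI | $A_1$ | 5 | one wall |
| PII | $A_1$ | 3 | whole reduction |
| PIV | $A_2$ | 2 | whole reduction |
| PV | $A_3=D_3$ | 2 | whole reduction |
| PIII, (9) | $D_4$ | 3 | one wall |
| PIII, (10) | $D_5$ | 4 | two walls |
| PIII, (12) | $D_6$ | 5 | three walls |
| PVI | $D_4$ | 3 (two flows) | the line $x=0$ |

Schiff's choice of $D_4$ for PVI was correct, provided both third order flows are used: the independent variable of PVI is the ratio of their times. The $B_2$ symmetry of PIII, on the other hand, comes from the transformations that preserve a wall of $D_4$.

One might try the twisted algebra $D_3^{(2)}$, which has the same Weyl group as $B_2^{(1)}$. Its third order flow is (15) restricted to $\theta_1=\theta_2$, $\theta_3=\theta_4$. In (16) take $c_{12}=1$ and
$$y_1=\tfrac{\sqrt3}2x^{-1/4}b_1,\qquad G_1=\tfrac{\sqrt3}2x^{1/4}a_1,$$
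with $\frac2{\sqrt3}x^{3/4}$ as the new independent variable. The result is (8) with $r=1$ and $\nu_0=0$. So this reduction is a two-parameter subfamily of PV.

Three limits of the results should be noted. Subsystem (ii) of Prop.6 has $\beta=-1$, on the edge of the range used in Prop.7, and I have not shown that its solutions are boundary values of solutions of (15). The $T_i$ generate $W(D_4^{(1)})$ for PVI when the sign changes that fix $q$ are adjoined, but I have not obtained point symmetries such as $q\to s/q$. Finally, Prop.8 assumes that $\tau$ is an algebraic function of $x$, as it is in all the reductions of [2]; it does not address hodograph transformations.

## References

[1] N.A. Kudryashov, *Phys. Lett. A* **224** (1997) 353.

[2] J. Schiff, *Bäcklund Transformations of MKdV and Painlevé Equations*, IASSNS-HEP-93/9 (1993).

[3] V.G. Drinfeld and V.V. Sokolov, *J. Sov. Math.* **30** (1985) 1975.

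[4] M. Noumi and Y. Yamada, *Funkcial. Ekvac.* **41** (1998) 483.

[5] S.-Q. Liu, C.-Z. Wu and Y. Zhang, arXiv:1908.06707.

[6] K. Fuji and T. Suzuki, arXiv:math-ph/0601055.

[7] S. Kakei and T. Kikuchi, arXiv:nlin/0508021.

[8] T. Kikuchi, arXiv:1103.6075.

[9] H. Aratyn, J.F. Gomes, G.V. Lobo and A.H. Zimerman, *Open Commun. Nonlinear Math. Phys.* **3** (2023), arXiv:2304.10035.

[10] Y. Sasano, arXiv:0704.2331 and arXiv:0704.2476.

[11] G. Wilson, *Nonlinearity* **5** (1992) 109.

[12] V.B. Kuznetsov, M. Salerno and E.K. Sklyanin, *J. Phys. A* **33** (2000) 171.

[13] K. Okamoto, *Funkcial. Ekvac.* **30** (1987) 305.

[14] Y. Ohyama, H. Kawamuko, H. Sakai and K. Okamoto, *J. Math. Sci. Univ. Tokyo* **13** (2006) 145.

[15] K. Okamoto, *Ann. Mat. Pura Appl.* **146** (1987) 337.

[16] F. Loray, M.-H. Saito and C. Simpson, in *Geometric and Differential Galois Theories*, Sémin. Congr. **27** (2013).

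[17] M. Jimbo, *Publ. RIMS* **18** (1982) 1137.

[18] A.V. Domrin, *Izv. Math.* **74** (2010) 461; see also A.V. Domrin, M.A. Shumkin and B.I. Suleimanov, arXiv:2110.09858.

[19] B. Feigin and E. Frenkel, arXiv:hep-th/9310022, and *Invent. Math.* **120** (1995) 379.

## Appendix: Identification of (4), and a Convergence Lemma

Feigin and Frenkel [19] proved that the Hamiltonians of an MKdV hierarchy span the local integrals of motion of the corresponding affine Toda theory. These integrals are the functionals with differential polynomial density that Poisson commute with every $\int\exp(\partial^{-1}\theta_i)\,dx$. For our $\mathcal H$ the bracket is, up to sign, $\int\exp(\partial^{-1}\theta_i)\,\alpha_i\cdot J\,dx$. By (3),
$$\begin{aligned}
\alpha_{L\pm}\cdot J&=\pm b_0-ub_1=\mp(\partial+j_1\pm u)b_1,\\
\alpha_m\cdot J&=a_mb_m-a_{m+1}b_{m+1}=-(\partial+j_{m+1}-j_m)(a_mb_{m+1}),\\
\alpha_{R\pm}\cdot J&=a_rv\mp a_{r+1}=\mp(\partial-j_r\mp v)a_r.
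\end{aligned}$$
Thus $\alpha_i\cdot J=(\partial+\theta_i)\phi_i$, and each integrand is the derivative of $\exp(\partial^{-1}\theta_i)\phi_i$. So (4) is a flow of the $D_n^{(1)}$ MKdV hierarchy.

> ***Lemma.*** Let $(\cdot,\cdot)$ be a bilinear form on $\mathbb C^d$, and put $\rho=(Y,Z)-(\hat Y,\hat Z)$. Let $E_1,E_2$ be finite sums of terms $x^\omega\times(\text{polynomial map of }Y,Z)$, each with $\operatorname{Re}\omega>0$. Then
> $$xY'=\rho Y+E_1,\qquad xZ'=-\rho Z+E_2$$
> has a solution that is holomorphic for small $|x|$ in every sector $|\arg x|<R$ and tends there to $\hat Y,\hat Z$ as $x\to0$. It depends holomorphically on $\hat Y$, $\hat Z$ and the exponents. If all the exponents are integers, it is holomorphic at $x=0$.

Put $E_3=(E_1,Z)+(Y,E_2)$. Integrating along rays, consider
$$\tilde\rho=\int_0^xE_3\frac{dx}x,\qquad Y=\hat Y+\int_0^x(\tilde\rho Y+E_1)\frac{dx}x,\qquad Z=\hat Z+\int_0^x(-\tilde\rho Z+E_2)\frac{dx}x.$$
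Take holomorphic $Y,Z$ within distance 1 of $\hat Y,\hat Z$ on $\{|x|<x_0,\ |\arg x|<R\}$, and let $\varepsilon$ be the least of the $\operatorname{Re}\omega$. The quantities $E_i$ and $\tilde\rho$, and their Lipschitz constants in the supremum norm, are $O(|x|^\varepsilon)$. So for small $x_0$ the last two equations define a contraction, locally uniformly in the parameters.

At the fixed point $x\rho'=E_3=x\tilde\rho'$, and both $\rho$ and $\tilde\rho$ tend to zero. Hence $\rho=\tilde\rho$, and the differential equations hold. Uniqueness of the fixed point makes the solutions for different $R$ agree. When the exponents are integers, the same contraction works on a full disc.
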